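\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{inva}{Invariant}

\title{A short proof of the thresholds in Maker-Breaker graph minor games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $H$-minor game, Maker claims edges of $K_n$ with the aim of building a graph that has $H$ as a minor. Lamaison found the sharp threshold bias of this game for every fixed $H$, and showed that playing at random costs Maker at most a constant factor, and in most cases only a factor of $1+o(1)$. We give a short, self-contained proof of this theorem. It needs no box game, expanders, separator theorems or Chernoff bounds.
\end{abstract}

\section{Introduction}

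In a $(1:b)$ Maker-Breaker game on $K_n$, two players take turns claiming free edges of the complete graph. Each round starts with Maker, who claims one edge. Breaker then claims $b$ edges, or all the remaining ones if there are fewer than $b$. When no free edge is left, Maker wins if her graph $M$ has a property agreed on in advance, and Breaker wins if it does not.

The property studied here is that of having a fixed graph $H$ as a minor. This means that one can assign to the vertices of $H$ disjoint non-empty \emph{branch sets}, each connected in $M$, so that adjacent vertices receive sets joined by an edge of $M$. The resulting game is the \emph{$H$-minor game}. We assume that $e(H)\geq 2$, since otherwise Maker wins at every bias once $n\geq v(H)$.

We use the terminology of \cite{Lam}. Maker is called {\tt RandomMaker} if each of her moves is a uniformly random free edge. A player who maximizes the probability of winning is called {\tt CleverMaker} or {\tt CleverBreaker}.

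\begin{defi}
Fix one of the two kinds of Maker, and let $q(n,b)$ be the probability that she beats {\tt CleverBreaker}. A function $f(n)$ is
\begin{itemize}
\item a threshold if $q(n,b)\to 1$ for $b=o(f(n))$ and $q(n,b)\to 0$ for $b=\omega(f(n))$;
\item a sharp threshold if, for each fixed $\epsilon>0$, we have $q(n,b)\to 1$ for $b\leq(1-\epsilon)f(n)$ and $q(n,b)\to 0$ for $b\geq(1+\epsilon)f(n)$.
\end{itemize}
\end{defi}

For {\tt CleverMaker} these two statements are abbreviated to $b^*_{CC}\sim f(n)$ and $b^*_{CC}\approx f(n)$, respectively. For {\tt RandomMaker} we write $b^*_{RC}$ instead.

Bednarska and \L{}uczak \cite{BedLuc} discovered that, when Maker wants a copy of $H$ as a subgraph, random play is optimal up to a constant factor in the bias. For minors, a transition takes place at $b=n/2$. From this bias on, Breaker can keep $M$ acyclic, by a theorem of Bednarska and Pikhurko \cite{BedPik}. For $b\leq(1-\epsilon)n/2$, Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS} showed that Maker can build a complete minor of order $\Omega(\sqrt{n/\log n})$, and Krivelevich \cite{Kri} reached $\Omega(\sqrt n)$ with the random strategy. Lamaison then treated every fixed $H$.

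\begin{theo}[Lamaison \cite{Lam}]\label{main}
Fix a graph $H$, and write $\tau(H)$ for the largest number of edges in one of its components. The thresholds of the $H$-minor game are as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\tau(H)=1$, then $b^*_{CC}\approx \frac{n^2}{2e(H)-2}\approx b^*_{RC}$.
\item If $\tau(H)=2$, then $b^*_{CC}\approx 2n\approx b^*_{RC}$.
\item If $H$ is a forest with $\tau(H)\geq 3$, then $b^*_{CC}\approx n\sim b^*_{RC}$.
\item If $H$ contains a cycle, then $b^*_{CC}\approx \frac n2\approx b^*_{RC}$.
\end{enumerate}
\end{theo}

We will give a simpler proof of the whole theorem. The proof in \cite{Lam}, which is the only earlier one that we know of, has two difficult steps, and we replace both.

The first is the strategy of {\tt CleverMaker} in (iii). Lamaison grows branch sets by attaching vertices at which almost every edge is free. To keep all the sets extendable at once, he plays a variant of the box game of Chv\'atal and Erd\H{o}s \cite{ChvErd}, and maintains an inequality involving harmonic numbers for every subfamily of branch sets. We attach vertices in the same way, but we build the sets one after another, with geometrically decreasing sizes. A finished set then needs no defending, because Maker wins before Breaker has time to cut it off. The analysis becomes a single count. This schedule is the main new idea of the paper.

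The second is the lower bound in (iv), which is also needed for {\tt RandomMaker} in (iii). In \cite{Lam} it is quoted from \cite{Kri}, where it is proved by finding a linear-sized expander in $M$ and applying the separator theorem of Kawarabayashi and Reed \cite{KawRee}. We only count short cycles and contract pieces of a spanning tree. The ideas in this step are known. Thomassen \cite{Tho} obtained dense minors from large girth by contracting trees, and large girth was used for minor games in \cite{HKSS} and for the subdivision game in \cite[Section 4]{Lam}. The last two papers rely on deeper extremal theorems, whereas two elementary lemmas are enough for us.

In addition, one first moment estimate now serves all the arguments about {\tt RandomMaker}, and removes the auxiliary edge process used for (ii) in \cite{Lam}. Breaker's strategies are those of \cite{Lam} and \cite{BedPik}. We prove these too, so that no result from the papers above is assumed.

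Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{remarks} comments on its quantitative aspects.

\subsection{Notation}

Maker's $t$-th edge is $e_t$, and $M_t$ is the graph on $V(K_n)$ with edges $e_1,\dots,e_t$. The path on $\ell$ vertices is $P_\ell$. Graphs are simple and have at least one vertex. Throughout, $\epsilon\in(0,1)$ is fixed and $n$ is large. Implicit constants may depend on $H$ and $\epsilon$, but not on $b$ or on Breaker's strategy. We write whp for ``with probability $1-o(1)$''. When a strategy for Breaker specifies fewer than $b$ edges, he completes his move arbitrarily; this never harms the invariants below.

\section{Proof of Theorem \ref{main}}\label{proof}

As in \cite{Lam}, we refer to the four cases of the theorem as Classes 1 to 4, and we leave Class 3 for last. Put $k=v(H)$.

A winning strategy for Breaker defeats both kinds of Maker. Consequently, if {\tt RandomMaker} wins whp then Breaker has no winning strategy, and {\tt CleverMaker} has one, the game being finite and of perfect information. In Classes 1, 2 and 4 it is therefore enough to give a strategy for Breaker above the threshold and to analyze {\tt RandomMaker} below it. For the latter we use the following standard estimate, which also appears in \cite{Kri}.

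\begin{lemma}\label{count}
Let $\delta>0$, and let $T$ be a positive integer with $(T-1)(b+1)\leq\binom n2-\delta n^2$. Then {\tt RandomMaker} makes at least $T$ moves and, however Breaker plays, the expected number of copies of a graph $J$ in $M_T$ is at most
\[n^{v(J)}\left(\frac{T}{\delta n^2}\right)^{e(J)}.\]
\end{lemma}

\begin{proof}
At least $\delta n^2$ edges are free before each of Maker's first $T$ moves. Conditioned on any history, such a move equals a given edge with probability at most $1/(\delta n^2)$. There are at most $n^{v(J)}$ copies of $J$ in $K_n$, and at most $T^{e(J)}$ ways to assign distinct rounds to the edges of a copy. Each assignment is realized with probability at most $(\delta n^2)^{-e(J)}$.
\end{proof}

\subsection{Class 1}

Apart from isolated vertices, $H$ is a matching with $m=e(H)$ edges. If $b\geq\frac{n^2}{2m-2}$, then the board is exhausted within $m-1$ rounds, and Maker has too few edges to win.

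If $b\leq(1-\epsilon)\frac{n^2}{2m-2}$, then Lemma \ref{count} applies with $T=m$ and $\delta=\epsilon/3$. The expected number of copies of $P_3$ in $M_m$ is $O(1/n)$. Hence whp the $m$ edges of $M_m$ are disjoint, and {\tt RandomMaker} wins.

\subsection{Class 2}

A matching has no $P_3$ minor, so the case $d=1$ of the next lemma shows that Breaker wins for $b\geq 2n$.

\begin{lemma}[\cite{Lam}]\label{degree}
If $d$ is a positive integer and $b\geq 2n/d$, then Breaker can force $\Delta(M)\leq d$.
\end{lemma}

\begin{proof}
At each endpoint of Maker's last edge, Breaker claims $\lfloor n/d\rfloor$ free edges, or as many as remain. Since $d+d\lfloor n/d\rfloor>n-1$, a vertex has no free edge left after this has happened to it $d$ times.
\end{proof}

Now let $b\leq(1-\epsilon)2n$. Each component of $H$ is a subgraph of $P_3$, so {\tt RandomMaker} wins if she obtains $k$ disjoint copies of $P_3$. Set $L=\lceil n^{3/5}\rceil$ and $T=(k+1)L$. By Lemma \ref{count} with $\delta=1/3$, the expected number of connected three-edge subgraphs of $M_T$ is $O(T^3/n^2)=o(1)$. Thus whp every component of $M_T$ has at most two edges.

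Call round $t$ a \emph{collision} if $e_t$ meets an earlier edge of Maker. When all components have at most two edges, the number of components isomorphic to $P_3$ equals the number of collisions. It remains to show that whp there are at least $k$ collisions in the first $T$ rounds.

Suppose that $L\leq t<T$ and that the first $t$ rounds contain fewer than $k$ collisions. Then Maker's edges cover between $2t-2k$ and $2t$ vertices. As in \cite{Lam}, we count the free edges with exactly one covered endpoint: there are at least
\[(2t-2k)(n-2t)-(b+1)t\geq(2\epsilon-o(1))tn\geq\epsilon Ln\]
of them. So round $t+1$ is a collision with conditional probability at least $\epsilon L/n$. Divide the rounds $L+1,\dots,T$ into $k$ intervals of length $L$. If there are fewer than $k$ collisions in the first $T$ rounds, then some interval is preceded by fewer than $k$ collisions and contains none. This has probability at most $k(1-\epsilon L/n)^L\leq k\exp(-\epsilon n^{1/5})=o(1)$.

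\subsection{Class 4}

Every minor of a forest is a forest, so the upper bound comes from the following result.

\begin{theo}[Bednarska and Pikhurko \cite{BedPik}]\label{acyclic}
If $b\geq\lceil n/2\rceil$, then Breaker can force $M$ to be a forest.
\end{theo}

\begin{proof}
Let $m=\lceil n/2\rceil$, and view $K_n$ as a subgraph of the complete graph on $x_1,y_1,\dots,x_m,y_m$. Give $x_iy_i$ color $i$. For $i<j$, give $x_ix_j$ and $y_iy_j$ color $i$, and give $x_iy_j$ and $y_ix_j$ color $j$. Color class $i$ is acyclic, as it consists of the edge $x_iy_i$ with leaves attached to its ends. Hence the following is true at the start.

\begin{inva}\label{colorinv}
For each color $i$, the graph $G_i$ formed by all of Maker's edges and the free edges of color $i$ is a forest.
\end{inva}

Suppose that this holds and Maker claims an edge, say of color $j$. Her graph is still acyclic, since it lies in the forest $G_j$. Each $G_i$ gains at most one edge, so it now has at most one cycle, and such a cycle must contain a free edge. Breaker claims one free edge from each of these at most $m$ cycles, which restores Invariant \ref{colorinv}.
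\end{proof}

For the lower bound we need two facts about minors. The first is a classical bound of Mader \cite{Mad}, which we include with its usual proof.

\begin{lemma}\label{dense}
For every $k\geq1$, a graph $G$ with $e(G)>2^k(v(G)-1)$ has a $K_k$ minor.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. After passing to a minor, we may assume that contracting any edge destroys the inequality, and so loses more than $2^k$ edges. The ends of each edge then have at least $2^k$ common neighbors. Since $e(G)>0$, some vertex $x$ is not isolated. Its neighborhood induces a graph of minimum degree at least $2^k$, which has a $K_{k-1}$ minor by induction. Add $\{x\}$ as the last branch set.
\end{proof}

The second is a version of Thomassen's contraction argument \cite{Tho}. We find the trees to be contracted by cutting at every $r$-th level, a device familiar from Baker's work \cite{Bak}.

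\begin{lemma}\label{girth}
Let $k$ and $r$ be positive integers. If $G$ has no $K_k$ minor and no cycle of length at most $4r$, then $e(G)\leq(1+2^k/r)v(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Take a rooted spanning tree, and label each of its edges with the depth of its deeper endpoint modulo $r$. One of the $r$ labels is used on $c\leq v(G)/r$ edges. Removing these edges splits the tree into $c+1$ subtrees, each of height less than $r$ and hence of diameter less than $2r$.

A further edge of $G$ inside one subtree, or two edges of $G$ between the same two subtrees, would close a cycle of length at most $4r$. Therefore, when we contract every subtree to a vertex, the edges of $G$ outside the subtrees become distinct edges of a minor with $c+1$ vertices. By Lemma \ref{dense} there are at most $2^kc$ such edges. The subtrees contain fewer than $v(G)$ edges, so $e(G)\leq v(G)+2^kc$.
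\end{proof}

Since $H\subseteq K_k$, the next theorem completes Class 4.

\begin{theo}\label{clique}
If $k$ is fixed and $b\leq(1-\epsilon)n/2$, then whp the graph of {\tt RandomMaker} has a $K_k$ minor.
\end{theo}

\begin{proof}
Let $T=\lceil(1+\epsilon)n\rceil$ and $r=\lceil2^{k+1}/\epsilon\rceil$. We have $(T-1)(b+1)\leq(1-\epsilon^2)n^2/2+O(n)$, so Lemma \ref{count} applies with $\delta=\epsilon^2/3$. The expected number of cycles of length at most $4r$ in $M_T$ is thus at most $\sum_{\ell=3}^{4r}\left(\frac{T}{\delta n}\right)^\ell=O(1)$. By Markov's inequality, whp there are fewer than $\epsilon n/2$ of them. Deleting one edge from each leaves more than $(1+\epsilon/2)n\geq(1+2^k/r)n$ edges, and Lemma \ref{girth} gives the minor.
\end{proof}

\subsection{Class 3}

We first show that Breaker wins for $b\geq n$. The forest $H$ contains $K_{1,3}$ or $P_4$. A graph with a $K_{1,3}$ minor has a vertex of degree at least three, so in the first case Lemma \ref{degree} with $d=2$ suffices. A graph with a $P_4$ minor contains $P_4$, so in the second case Breaker only has to prevent this subgraph. Following \cite{Lam}, he ensures that each round starts in the following situation.

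\begin{inva}\label{leafinv}
Each free edge has an endpoint that is isolated in Maker's graph.
\end{inva}

Write $e_t=u_tv_t$, where $u_t$ is isolated in $M_{t-1}$. Breaker claims all free edges at $u_t$ and all free edges $v_sv_t$ with $s<t$. The vertices $u_1,\dots,u_t$ are distinct, and the first $t-1$ of them already have no free edges, so he needs at most $(n-t)+(t-1)<n$ edges. Afterwards no free edge meets $\{u_1,\dots,u_t\}$ or lies inside $\{v_1,\dots,v_t\}$, and Invariant \ref{leafinv} holds again. Since $u_t$ stays a leaf until the end of the game, no $e_t$ is the middle edge of a $P_4$.

Together with Theorem \ref{clique}, this gives $b^*_{RC}\sim n$. All that is left is the lower bound for {\tt CleverMaker}.

\begin{theo}\label{forest}
If $H$ is a fixed forest, $b\leq(1-\epsilon)n$ and $n$ is large enough, then {\tt CleverMaker} wins the $H$-minor game.
\end{theo}

\begin{proof}
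By adding edges and relabeling, we may assume that $H$ is a tree on $\{1,\dots,k\}$ in which each $i\geq2$ has exactly one neighbor $p(i)<i$. Let $s_i=(1+\lceil1/\epsilon\rceil)^{k-i}$, so that for every $j$
\begin{equation}\label{sizes}
s_j+s_{j+1}+\dots+s_k\leq(1+\epsilon)s_j.
\end{equation}

Maker fills the branch sets $C_1,\dots,C_k$ in this order, one vertex per round, until $|C_i|=s_i$ for all $i$. At the start $C_1$ consists of an arbitrary vertex and the other sets are empty. Call a vertex \emph{fresh} if it lies in none of the sets and meets at most $\sqrt n$ of Breaker's edges. On her turn, Maker takes the least $i$ with $|C_i|<s_i$, and puts $j=p(i)$ if $C_i$ is empty and $j=i$ otherwise. She claims a free edge from $C_j$ to a fresh vertex, and adds that vertex to $C_i$. If such an edge always exists, then she has an $H$ minor after fewer than $s_1+\dots+s_k=O(1)$ rounds.

Consider one of these turns, and let $s\geq1$ be the current size of $C_j$. Breaker owns $O(n)$ edges, so all but $O(\sqrt n)$ vertices are fresh. Hence $K_n$ has $sn-O(\sqrt n)$ edges from $C_j$ to fresh vertices, and Maker owns none of them. Breaker claimed at most $s\sqrt n$ of them before $C_j$ received its first vertex, because every vertex of $C_j$ was fresh until it joined. Since then he has moved at most $|C_j|+\dots+|C_k|$ times. This sum is at most $(1+\epsilon)s$: either the sets after $C_j$ are empty, or $s=s_j$ and \eqref{sizes} applies. The number of edges available to Maker is therefore at least
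\[sn-(1+\epsilon)s\cdot(1-\epsilon)n-O(\sqrt n)=\epsilon^2sn-O(\sqrt n)>0.\qedhere\]
\end{proof}

All four cases of Theorem \ref{main} are now proved.

\section{Concluding remarks}\label{remarks}

Our arguments take advantage of $H$ being fixed. The strategy in Theorem \ref{forest} uses a number of rounds exponential in $k$, and the proof of Theorem \ref{clique} does not reach the complete minors of order $\sqrt n$ found in \cite{Kri}. Neither limitation affects Theorem \ref{main}.

Finally, the relation $b^*_{RC}\sim n$ in (iii) cannot be improved to $b^*_{RC}\approx n$ in general: Lamaison \cite[Theorem 2]{Lam} showed that {\tt RandomMaker} whp loses the $P_{11}$-minor game at bias $0.99n$.

\end{document}
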